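\documentclass[11pt]{amsart}

\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Linf}{$L_\infty$}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gg}{\mathfrak{g}}
\newcommand{\ohat}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\MC}{MC}

\begin{document}

\title{Higher holonomy for curved \Linf-algebras by gauge fixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

This note concerns two simplicial sets attached to a pro-nilpotent
curved \Linf-algebra over a field $\F$ of characteristic zero. We use
the grading conventions of Getzler \cite{Holonomy}.

By a \textbf{curved \Linf-algebra} we always mean a pro-nilpotent one.
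This is a graded vector space $L$ with a filtration
$L=F^1L\supset F^2L\supset\cdots$ such that $L=\varprojlim L/F^pL$,
carrying graded symmetric brackets $\{x_1,\ldots,x_k\}$, $k\ge0$, of
degree $1$. The brackets send $F^{p_1}L\times\cdots\times F^{p_k}L$
into $F^{p_1+\cdots+p_k}L$, and obey the Jacobi identities
\begin{equation}
  \label{Jacobi}
  \sum_{I\sqcup J=\{1,\ldots,n\}} \pm\,\{\{x_I\},x_J\} = 0 ,
  \qquad n\ge0 ,
\end{equation}
where $\pm$ is the Koszul sign of the reordering of the $x_i$. A
\textbf{strict morphism} is a filtered linear map of degree $0$ that
commutes with every bracket.

For $x\in L^0$, we write
\begin{equation*}
  R(x) = \sum_{n=0}^\infty \frac{1}{n!}\,\{x^{\otimes n}\} , \qquad
  \{v_1,\ldots,v_k\}_x = \sum_{n=0}^\infty \frac{1}{n!}\,
  \{x^{\otimes n},v_1,\ldots,v_k\} .
\end{equation*}
The \textbf{Maurer--Cartan locus} $\MC(L)\subset L^0$ is the zero set
of $R$.

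Given a dg commutative algebra $\Omega$, the brackets of $L$ extend by
the Koszul sign rule to
$\Omega\ohat L=\varprojlim\Omega\otimes(L/F^pL)$, with the differential
of $\Omega$ added to the unary bracket:
\begin{equation}
  \label{unary}
  \{\alpha\otimes v\} = d\alpha\otimes v
  + (-1)^{|\alpha|}\alpha\otimes\{v\} .
\end{equation}
The result is again a curved \Linf-algebra.

Let $\Omega_n$ be the algebra of polynomial differential forms on the
$n$-simplex, with barycentric coordinates $t_0,\ldots,t_n$, and let
$p_n:\Omega_n\to\Omega_n$ be Whitney's projection onto the subcomplex
$W_n$ of elementary forms. Dupont's homotopy \cite{Dupont} is a family
of operators $s_n$ of degree $-1$ on $\Omega_n$. They commute with the
simplicial structure maps of $\Omega_\bullet$ and satisfy
\begin{equation}
  \label{Dupont}
  ds_n+s_nd = 1-p_n , \qquad p_ns_n = 0 , \qquad s_n^2 = 0 ;
\end{equation}
see \cite[Section~3]{Linf}. These standard facts about scalar-valued
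forms are the only results that our proof quotes.

\begin{definition}
  Hinich's \textbf{nerve} \cite{Hinich} of $L$, and Getzler's
  simplicial subset \cite{Linf} of it, are
  \begin{equation*}
    \MC_\bullet(L) = \MC(\Omega_\bullet\ohat L) , \qquad
    \gamma_\bullet(L) = \{ x\in\MC_\bullet(L) \mid s_\bullet x=0 \} .
  \end{equation*}
\end{definition}

As in \cite{Holonomy}, both are regarded as functors on the category of
curved \Linf-algebras and strict morphisms. Our purpose is to give a
short proof of the main theorem of that paper.

\begin{theorem}[Getzler]
  \label{main}
  There is a simplicial map $\rho:\MC_\bullet(L)\to\gamma_\bullet(L)$,
  natural in the curved \Linf-algebra $L$, whose restriction to
  $\gamma_\bullet(L)$ is the identity.
\end{theorem}

Getzler proves this by extending Berglund's perturbation theory
\cite{Berglund} for the Chevalley--Eilenberg coalgebra to the curved
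case. He transfers the brackets of $\Omega_\bullet\ohat L$ to
$W_\bullet\otimes L$, constructs \Linf-morphisms in both directions,
and identifies $\MC(W_\bullet\otimes L)$ with $\gamma_\bullet(L)$. When
the curvature $\{\}$ vanishes, the theorem also follows from Bandiera's
formal Kuranishi theorem \cite{Bandiera}, and from Robert-Nicoud's
rectification map \cite{RN} combined with it. These arguments pass
through homotopy transfer as well. The identification of
$\MC(W_\bullet\otimes L)$ with $\gamma_\bullet(L)$ has a direct proof
by fixed points \cite{Perturbation}, but that proof does not supply a
retraction.

We use no transferred brackets, coalgebras or non-strict morphisms.
Instead, we move a simplex $x\in\MC_n(L)$ into $\gamma_n(L)$ by a
single gauge transformation, whose generator lies in the image of
$s_n$. One fixed-point equation shows that this transformation exists
and is unique, and uniqueness makes it compatible with faces,
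degeneracies and strict morphisms.

The idea that a gauge condition cuts out a slice for gauge
transformations is due to Kuranishi \cite{Kuranishi}; for dg Lie
algebras, see Goldman and Millson \cite{GM}. The closest precedent that
we know for Proposition~\ref{slice} below is the unique factorization
$e^c*x$ of Maurer--Cartan elements in a dg Lie algebra that is the sum
of a subalgebra and an acyclic complex (Fiorenza and Manetti
\cite[Appendix~A]{FM}; see also Schlessinger and Stasheff \cite{SS}).
The gauge flow of an \Linf-algebra and Lemma~\ref{flow} are standard
\cite{Fukaya,Linf}. What we add is the treatment of gauge fixing as one
boundary value problem, valid with curvature and higher brackets, and
the observation that this alone proves Theorem~\ref{main}.

The last section is not needed for the proof. It shows that the same
construction makes $\gamma_\bullet(L)$ a natural strong deformation
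retract of $\MC_\bullet(L)$, and that for a nilpotent Lie algebra,
$\rho$ computes the holonomy along each edge. We do not assert that
$\rho$ equals the retraction constructed in \cite{Holonomy} for every
$L$, but we show that the two are naturally homotopic.

\section*{Gauge fixing for curved \Linf-algebras}

Let $A$ be a curved \Linf-algebra, and let $A[t]=\F[t]\ohat A$, where
$\F[t]$ lies in degree $0$ and has zero differential. Modulo each
$F^pA$, an element $y\in A[t]$ is a polynomial in $t$. Thus the
derivative $\dot y$, the integral $\int_0^ty\,dt$ and the values $y(0)$
and $y(1)$ are defined, and these operations preserve the filtration.

\begin{lemma}
  \label{flow}
  Suppose that $a\in A^{-1}$ and $y\in A[t]^0$ satisfy
  $\dot y=\{a\}_y$. If $y(0)\in\MC(A)$, then $R(y)=0$; in particular,
  $y(1)\in\MC(A)$.
\end{lemma}
\begin{proof}
  Apply \eqref{Jacobi} to $n$ copies of $y$ and one copy of $a$, divide
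  by $n!$, and sum over $n$. No signs occur, since $y$ is even.
  Separating the terms according to whether $a$ lies in the inner
  bracket, we obtain $\{\{a\}_y\}_y+\{R(y),a\}_y=0$. Hence
  \begin{equation*}
    \frac{d}{dt}R(y) = \{\dot y\}_y = -\{R(y),a\}_y ,
    \qquad\text{and so}\qquad
    R(y) = -\int_0^t \{R(y),a\}_y\,dt .
  \end{equation*}
  As $a\in F^1A$, it follows by induction that $R(y)\in F^pA[t]$ for
  every $p$.
\end{proof}

\begin{definition}
  A \textbf{gauge operator} on $A$ is a filtered linear map
  $h:A^0\to A^{-1}$ such that $h\{a\}=a$ for all $a$ in the image
  $hA^0$ of $h$.
\end{definition}

\begin{proposition}
  \label{slice}
  Let $h$ be a gauge operator on $A$. For each $x\in A^0$, there is
  exactly one pair $(a,y)\in hA^0\times A[t]^0$ such that
  \begin{equation}
    \label{bvp}
    \dot y = \{a\}_y , \qquad y(0) = x , \qquad hy(1) = 0 .
  \end{equation}
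\end{proposition}
\begin{proof}
  Substitute $y=z+t\{a\}$. Since $h\{a\}=a$, the last equation of
  \eqref{bvp} becomes $a=-hz(1)$. Thus both unknowns are filtered
  linear functions of a single unknown $z\in A[t]^0$:
  \begin{equation*}
    a = -hz(1) , \qquad y = z-t\{hz(1)\} .
  \end{equation*}
  The first two equations of \eqref{bvp} say that
  $y=x+\int_0^t\{a\}_y\,dt$. After the term $t\{a\}$ is cancelled from
  both sides, this reads $z=\Phi(z)$, where
  \begin{equation*}
    \Phi(z) = x + \sum_{n=1}^\infty \frac{1}{n!}
    \int_0^t \{y^{\otimes n},a\}\,dt .
  \end{equation*}
  Every bracket in this sum has at least two arguments, all of which
  lie in $F^1$. Therefore $z\equiv z'\pmod{F^p}$ implies
  $\Phi(z)\equiv\Phi(z')\pmod{F^{p+1}}$. By completeness, $\Phi$ has
  exactly one fixed point, namely $\lim_{k\to\infty}\Phi^k(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
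  We first check that $s=s_n\otimes1$ is a gauge operator on
  $A=\Omega_n\ohat L$. Write the unary bracket \eqref{unary} as
  $d+\delta$. Since $s_n$ is odd, $s\delta=-\delta s$, and
  \eqref{Dupont} gives
  \begin{equation*}
    s(d+\delta)s = (1-p_n-ds)s-\delta s^2 = s .
  \end{equation*}

  Given $x\in\MC_n(L)$, let $(a,y)$ be the solution of \eqref{bvp} with
  $h=s$, and define
  \begin{equation*}
    \rho(x) = y(1) .
  \end{equation*}
  This is a Maurer--Cartan element by Lemma~\ref{flow}, and $s$
  annihilates it, so $\rho(x)\in\gamma_n(L)$. If $x\in\gamma_n(L)$,
  then $(a,y)=(0,x)$ solves \eqref{bvp}, so $\rho(x)=x$.

  Finally, let $\phi:[m]\to[n]$ be order-preserving and let $g:L\to M$
  be a strict morphism. Then
  $f=\phi^*\otimes g:\Omega_n\ohat L\to\Omega_m\ohat M$ is a strict
  morphism that commutes with $s$. It therefore carries the solution
  $(a,y)$ for $x$ to a solution $(fa,fy)$ for $fx$. By uniqueness,
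  $\rho(fx)=f\rho(x)$. Thus $\rho$ is simplicial and natural in $L$.
\end{proof}

The proof gives a recursive formula: $\rho(x)=w-\{sw\}$, where $w$ is
the value at $t=1$ of $\lim_k\Phi^k(0)$. For example, two iterations
yield
\begin{equation*}
  w \equiv x-\{x,sx\}+\tfrac12\{\{sx\},sx\} \pmod{F^3} .
\end{equation*}

\section*{Homotopy and holonomy}

The map $\rho$ records only the endpoint of the path $y$. The whole
path gives a homotopy.

\begin{proposition}
  \label{homotopy}
  There is a simplicial homotopy
  $H:\triangle^1\times\MC_\bullet(L)\to\MC_\bullet(L)$ from the
  identity to $\rho$, natural in $L$ and constant on
  $\gamma_\bullet(L)$.
\end{proposition}
\begin{proof}
  Let $(a,y)$ be the solution of \eqref{bvp} for $x\in\MC_n(L)$. The
  element $y+dt\,a$ of $\F[t,dt]\ohat(\Omega_n\ohat L)$ is a
  Maurer--Cartan element, since
  \begin{equation*}
    R(y+dt\,a) = R(y)+dt\,\bigl(\dot y-\{a\}_y\bigr) = 0 ,
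  \end{equation*}
  where $R(y)$ is computed in $(\Omega_n\ohat L)[t]$, as in
  Lemma~\ref{flow}. To an $n$-simplex $\sigma:[n]\to[1]$ of
  $\triangle^1$, associate the function
  $\theta_\sigma=\sum_{\sigma(j)=1}t_j$. The substitution
  $t\mapsto\theta_\sigma$ is a morphism of dg algebras
  $\F[t,dt]\otimes\Omega_n\to\Omega_n$, so
  \begin{equation*}
    H(\sigma,x) = y(\theta_\sigma)+d\theta_\sigma\,a
  \end{equation*}
  lies in $\MC_n(L)$. The map $H$ is simplicial and natural, because
  $(a,y)$ is natural and $\phi^*\theta_\sigma=\theta_{\sigma\phi}$. For
  the constant maps $\sigma=0$ and $\sigma=1$, it takes the values $x$
  and $\rho(x)$. If $x\in\gamma_n(L)$, then $(a,y)=(0,x)$, and
  $H(\sigma,x)=x$ for all $\sigma$.
\end{proof}

\begin{corollary}
  Any natural retraction $\rho':\MC_\bullet(L)\to\gamma_\bullet(L)$, in
  particular that of \cite{Holonomy}, is naturally homotopic to $\rho$
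  relative to $\gamma_\bullet(L)$.
\end{corollary}
\begin{proof}
  The composite $\rho'H$ is such a homotopy from $\rho'$ to
  $\rho'\rho=\rho$.
\end{proof}

Suppose finally that $L=\Gg[1]$, where $\Gg$ is a nilpotent Lie
algebra. A $1$-simplex of the nerve is a connection $x=\xi(u)\,du$ on
the interval with coordinate $u=t_1$, and
\begin{equation*}
  s_1x = \int_0^u\xi - u\int_0^1\xi .
\end{equation*}
Thus $\gamma_1(L)$ consists of the constant connections, and the
generator $a$ is a $\Gg$-valued function vanishing at both ends of the
interval. Since $\{a\}_y$ is the covariant derivative of $a$ for the
connection $y$, the connection $y(t)$ is the transform of $x$ by the
gauge transformation $e^{ta}$. This transformation is trivial at the
endpoints, so it preserves parallel transport along the interval. Hence
$\rho(x)=\eta\,du$, where $e^\eta$ is the path-ordered exponential of
$x$.

\end{document}
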